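# Exact diffusion fronts and a converse to duality in disordered hopping models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the long-time disorder-averaged propagator of one-dimensional hopping models that contain both random traps and random barriers. The problem maps to a fractional oscillator in the plane, for which inversion of the energy landscape is the Fourier transform. We prove that the rescaled propagator converges uniformly to a diffusion front given by a series over the oscillator's eigenstates. The height and slope of the front at the origin are obtained in closed form, and its tail is obtained with its prefactor. It follows that two models have the same front if and only if their trap and barrier indices agree up to exchange. In particular, the front is not in general determined by the stronger type of disorder alone.

## 1. Introduction

Particles hopping through a frozen energy landscape provide simple models for conduction in disordered solids and for slow relaxation in glasses [1, 2]. In one dimension, the motion is subdiffusive if deep traps or high barriers are sufficiently common. The dynamical exponent follows from scaling arguments. The diffusion front, which is the limiting shape of the disorder-averaged propagator, is much harder to obtain, because the particle returns many times to the same obstacles.

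Jack and Sollich [3], whose work we refer to as JS, showed that the averaged propagator is unchanged if the landscape is inverted, so that traps and barriers exchange roles. This duality equates two propagators but determines neither, and JS approximated them by a numerical renormalisation scheme. They asked whether the fronts can be derived explicitly. They also asked for a proof that the front depends only on the stronger of the two types of disorder, as their simulations suggested.

Much is known when only one type of disorder is present. The return probability and mean square displacement have been calculated for barriers [1, 4–6], and the limiting processes have been constructed [7, 8]. For traps, there are approximations to the front [9–11] and bounds on its tail [12–14]. For both types together, the closest work is that of Bernard and Texier [15], who obtained the low-frequency exponents of the spectrum from an approximate formula for the Lyapunov exponent.

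In this article we determine the front for independent trap and barrier energies, at any strength of either type of disorder. The main result is the uniform limit (22). Its consequences are the tail (23), the height (25) and the slope (27). Together they give a converse to the duality: inversion is the only coincidence between the fronts of different universality classes. This answers the first question of JS, and answers the second in the negative. Even for pure traps, the results sharpen the known tail bounds and correct the predicted singularity at the origin.

Section 2 defines the models, and Sec. 3 gives an exact operator representation of their propagators. We take the long-time limit in Sec. 4, and Sec. 5 treats specific distributions and compares with earlier work. Section 6 lists some remaining problems. The estimates that justify the limits are proved in the appendices.

## 2. Models and operators

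We use the parameterisation of JS on an infinite chain. A particle on site $i$ hops to $i\pm1$ with rate $e^{-E_i-E_{i\pm1/2}}$. The site energies $E_i\ge0$ and the transition state energies $E_{i+1/2}\ge0$ form two independent i.i.d. sequences. The dual model is obtained by exchanging their distributions. Disorder averages are denoted by $\mathbb E$.

We assume that $1-\mathbb E\exp(-\lambda e^{E_0})$ and $1-\mathbb E\exp(-\lambda e^{E_{1/2}})$ are regularly varying as $\lambda\to0$, with indices $\alpha$ and $\beta$ in $(0,1]$. That is, they equal $\lambda^\alpha$ and $\lambda^\beta$ up to slowly varying factors [16]. For example, $\alpha=1$ if $e^{E_0}$ has a finite mean, while a tail $\mathbb P(e^{E_0}>v)\sim v^{-\alpha}$ with $\alpha\le1$ gives index $\alpha$. We write

$$\delta=\alpha+\beta,\qquad z=\frac1\alpha+\frac1\beta,\qquad \nu=\frac1z. \tag{1}$$

To each time $t$ we associate a length $\xi=\xi(t)>1$, through

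$$1-\mathbb E\exp(-e^{E_0}/a_\xi)=1-\mathbb E\exp(-e^{E_{1/2}}/b_\xi)=\frac1\xi,\qquad a_\xi b_\xi=t. \tag{2}$$

The scales $a_\xi$ and $b_\xi$ are continuous, increasing and regularly varying, with indices $1/\alpha$ and $1/\beta$. Hence $\xi(t)$ is regularly varying with index $\nu$. We define

$$m_i=e^{E_i}/a_\xi,\qquad R_{i+1/2}=e^{E_{i+1/2}}/b_\xi,$$

so the hopping rates are $1/(m_iR_{i\pm1/2})$ when time is measured in units of $t$. With $\phi_{\rm T}(\lambda)=\mathbb Ee^{-\lambda m_0}$ and $\phi_{\rm B}(\lambda)=\mathbb Ee^{-\lambda R_{1/2}}$, our assumption gives

$$\xi[1-\phi_{\rm T}(\lambda)]\to\lambda^\alpha,\qquad \xi[1-\phi_{\rm B}(\lambda)]\to\lambda^\beta\qquad(t\to\infty). \tag{3}$$

We will represent sites and transition states by operators on functions of an auxiliary vector $\mathbf r\in\mathbb R^2$, with integration measure $d^2r/\pi$. Let $U=r^2$ and $L=-\frac14\nabla^2$. For $y>0$, let $|y\rangle$ denote the Gaussian $e^{-yr^2}$. Gaussian integration gives

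$$\langle y|y'\rangle=\frac1{y+y'},\qquad e^{-mU}|y\rangle=|y+m\rangle,\qquad e^{-RL}|y\rangle=\frac1{1+Ry}\Big|\frac{y}{1+Ry}\Big\rangle. \tag{4}$$

The Fourier transform $\mathcal F$ with kernel $e^{2i\mathbf q\cdot\mathbf r}$ is unitary, and

$$\mathcal FU\mathcal F^{-1}=L,\qquad \mathcal FL\mathcal F^{-1}=U,\qquad \mathcal F|y\rangle=y^{-1}|1/y\rangle. \tag{5}$$

Representations of this kind are well known. They occur in supersymmetric transfer matrices [17] and in products of random $2\times2$ matrices [18]. The planar Brownian motion generated by $-L$ also appears in the Ray–Knight theorem, which was applied to trap models in [13].

## 3. Propagators

Let $G_{n,k}(t)$ be the probability that a particle started at site $k$ is at site $n$ after a time $t$. The average $\overline G_k(t)=\mathbb E\,G_{0,k}(t)$ is even in $k$, so we take $k\ge0$. We first consider

$$\psi_k=\frac1{m_0}\int_0^\infty d\tau\,e^{-\tau}G_{0,k}(\tau t),\qquad \mathcal G_k(t)=\int_0^\infty d\tau\,e^{-\tau}\,\overline G_k(\tau t)=\mathbb E[m_0\psi_k].$$

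By the backward master equation, $\psi$ is the unique bounded solution of

$$m_k\psi_k+\frac{\psi_k-\psi_{k+1}}{R_{k+1/2}}+\frac{\psi_k-\psi_{k-1}}{R_{k-1/2}}=\delta_{k,0}. \tag{6}$$

As usual [1], we introduce the admittance $Y_k$ of the chain to the right of site $k$. It is the continued fraction defined by

$$\frac1{Y_k}=R_{k+1/2}+\frac1{m_{k+1}+Y_{k+1}}, \tag{7}$$

which converges because its entries are bounded below by a positive constant. Let $Y^-$ be the corresponding admittance to the left of site 0. Substitution in (6) shows that

$$\psi_0=\frac1{Y^-+m_0+Y_0},\qquad \frac{\psi_{k+1}}{\psi_k}=1-R_{k+1/2}Y_k=\frac1{1+R_{k+1/2}(m_{k+1}+Y_{k+1})}. \tag{8}$$

Comparing with (4), we have at fixed disorder

$$\psi_k=\langle m_0+Y^-|\;e^{-R_{1/2}L}e^{-m_1U}\cdots e^{-R_{k-1/2}L}e^{-m_kU}\;|Y_k\rangle. \tag{9}$$

All the factors in (9) are independent, so they can be averaged separately. Let $m$, $R$ and $Y$ be independent copies of $m_0$, $R_{1/2}$ and $Y_0$, and set $Z=1/(m+Y)$. By (7), both $Y$ and $1/(R+Z)$ have the same distribution, which we call $\rho_\xi$. Define measures $A_\xi$ and $B_\xi$ by their action on test functions $\chi$:

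$$\int\chi\,dA_\xi=\xi\,\mathbb E\Big[\frac{m}{m+Y}\,\chi(m+Y)\Big],\qquad \int\chi\,dB_\xi=\xi\,\mathbb E\Big[\frac{R}{R+Z}\,\chi\Big(\frac1{R+Z}\Big)\Big].$$

Define also

$$K_k(y,y')=y\,\langle y|\,[\phi_{\rm B}(L)\phi_{\rm T}(U)]^k\,|y'\rangle. \tag{10}$$

Averaging $m_0\psi_k$, and then $m_0(\psi_k-\psi_{k+1})=m_0R_{k+1/2}Y_k\psi_k$, we arrive at

$$\xi\,\mathcal G_k=\iint A_\xi(dy)\,\rho_\xi(dy')\,K_k(y,y'), \tag{11}$$

$$\xi^2(\mathcal G_k-\mathcal G_{k+1})=\iint A_\xi(dy)\,B_\xi(dy')\,K_k(y,y'). \tag{12}$$

These identities are exact for all $t$, and they display the duality. By (5), $K_k(y,y')$ equals the kernel of the dual model evaluated at $(1/y',1/y)$. The dual model also exchanges the distributions of $Y$ and $Z$, so it exchanges $A_\xi$ and $B_\xi$ up to the map $y\to1/y$. Hence (12) is invariant. Since $\mathcal G_k\to0$ at large $k$, we recover the result of JS that dual models have the same $\overline G_k(t)$.

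## 4. Long-time limit

### 4.1. Distribution of admittances

In each step of (7), the admittance is raised by a trap and then lowered by a barrier. Its distribution is stationary, so each level $y$ is crossed upwards and downwards with equal probability. Explicitly,

$$\mathbb P(Y<y\le Y+m)=\mathbb P(Y<y)-\mathbb P(Y+m<y)=\mathbb P(Z\le1/y<Z+R).$$

We may therefore define one measure $\Lambda_\xi$ in two ways:

$$\int\chi\,d\Lambda_\xi=\xi\,\mathbb E\int_Y^{Y+m}\chi(y)\frac{dy}y=\xi\,\mathbb E\int_Z^{Z+R}\chi(1/y)\frac{dy}y. \tag{13}$$

Appendix A shows that $\rho_\xi$ and $\Lambda_\xi$ are tight on $(0,\infty)$, and that $\int y^p\,d\Lambda_\xi$ stays bounded for $-\beta<p<\alpha$. Let $(\rho,\Lambda)$ be any weak limit point.

We insert $\chi=ye^{-\lambda y}$ in the first form of (13), and $\chi=y^{-1}e^{-\lambda/y}$ in the second. Using (3), and noting that $m\to0$ in probability, we obtain

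$$\int ye^{-\lambda y}\,d\Lambda=\lambda^{\alpha-1}\!\int e^{-\lambda y}\,d\rho,\qquad \int y^{-1}e^{-\lambda/y}\,d\Lambda=\lambda^{\beta-1}\!\int e^{-\lambda/y}\,d\rho. \tag{14}$$

Now multiply these equations by $\lambda^{-p}$ and $\lambda^{p}$ respectively, and integrate over $\lambda$. With $\mathcal M(w)=\int y^w\,d\rho$, the result is

$$\int y^p\,d\Lambda=\frac{\Gamma(\alpha-p)}{\Gamma(1-p)}\mathcal M(p-\alpha)=\frac{\Gamma(\beta+p)}{\Gamma(1+p)}\mathcal M(p+\beta),\qquad-\beta<{\rm Re}\,p<\alpha. \tag{15}$$

Thus $\mathcal M$ is analytic for $|{\rm Re}\,w|<\delta$ and obeys a first-order difference equation. We show in Appendix A that the only possible solution is

$$\ln\mathcal M(w)=\int_0^\infty\frac{dv}v\Big[(e^{wv}-1)\kappa_\alpha(v)+(e^{-wv}-1)\kappa_\beta(v)+\frac{\alpha-\beta}{\delta}\,we^{-v}\Big], \tag{16}$$

where

$$\kappa_a(v)=\frac{1-e^{-(1-a)v}}{(1-e^{-v})(e^{\delta v}-1)}.$$

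This determines $\rho$, and (14) then determines $\Lambda$, so the limit point is unique. Appendix A also identifies the limits of $A_\xi$ and $B_\xi$. Altogether, we have the weak limits

$$\rho_\xi\to\rho,\qquad A_\xi\to\alpha\Lambda,\qquad B_\xi\to\beta\Lambda.$$

Setting $p=0$ in (15), the total mass of $\Lambda$ is

$$\gamma=\Gamma(\alpha)\,\mathcal M(-\alpha)=\Gamma(\beta)\,\mathcal M(\beta). \tag{17}$$

### 4.2. The diffusion front

In the limit (3), the product of operators in (10) is governed by the fractional oscillator

$$H=L^\beta+U^\alpha=\big(-\tfrac14\nabla^2\big)^\beta+r^{2\alpha}. \tag{18}$$

Traps supply the potential energy and barriers the kinetic energy. Appendix B proves that $0\le K_k\le1$, and that if $k/\xi\to x\in[0,\infty)$ then

$$K_k(y,y')\to K(x;y,y')=y\,\langle y|e^{-xH}|y'\rangle,$$

locally uniformly in $y,y'>0$. We may therefore take the limit of (11):

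$$\xi\,\mathcal G_k\to\Theta(x)=\alpha\iint\Lambda(dy)\,\rho(dy')\,K(x;y,y')=\langle h|e^{-xH}|f\rangle. \tag{19}$$

Here, by (14) and Mellin inversion,

$$f(\mathbf r)=\int e^{-yr^2}d\rho=\int_{{\rm Re}\,w=\delta/2}\frac{dw}{2\pi i}\,\Gamma(w)\,\mathcal M(-w)\,r^{-2w},\qquad h(\mathbf r)=\alpha\,r^{2\alpha-2}f(\mathbf r).$$

Both functions are positive. Also $f\le1$, and the integral of $h$ is $\alpha\gamma$.

Appendix B further shows that $H$ has a discrete spectrum $0<\epsilon_0<\epsilon_1\le\cdots$, with real orthonormal eigenfunctions $u_n$, and that

$$\Theta(x)=\sum_nc_ne^{-\epsilon_nx},\qquad c_n=\langle h|u_n\rangle\langle u_n|f\rangle,\qquad c_0>0. \tag{20}$$

The series converges absolutely for $x>0$. Only radial eigenfunctions contribute.

To return to real time we use the M-Wright function

$$M_\nu(x)=\int_{\mathcal C}\frac{ds}{2\pi i}\,s^{\nu-1}e^{s-xs^\nu}=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(1-\nu-j\nu)}.$$

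The contour $\mathcal C$ consists of the rays $\arg s=\pm\theta$, $|s|\ge1$, joined by the unit arc through $s=1$, for any $\theta\in(\pi/2,\pi)$. It is known [19] that $M_\nu(x)\ge0$ for $x\ge0$, and that

$$\int_0^\infty d\tau\,e^{-s\tau}\tau^{-\nu}M_\nu(x\tau^{-\nu})=s^{\nu-1}e^{-xs^\nu},\qquad M_\nu(z\zeta)\underset{\zeta\to\infty}{\sim}\frac{\zeta^{-\frac{z-2}{2z-2}}\,e^{-(z-1)\zeta^{z/(z-1)}}}{\sqrt{2\pi(1-\nu)}}. \tag{21}$$

Each exponential in (20) thus corresponds to one M-Wright function. Appendix C justifies this inversion pointwise in time and uniformly in space, which gives our main result:

$$\boxed{\;\lim_{t\to\infty}\,\sup_k\big|\xi\,\overline G_k(t)-\Phi(k/\xi)\big|=0,\qquad\Phi(x)=\sum_nc_nM_\nu(\epsilon_n|x|).\;} \tag{22}$$

The series converges absolutely for $x\ne0$. It extends continuously to $x=0$, and $\Phi$ is a probability density that depends only on $\alpha$ and $\beta$. By duality, $\Phi$ and $\Theta$ are symmetric in these indices.

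As a check, take $\alpha=\beta=1$. Then $\mathcal M=1$, and $f=h=e^{-r^2}$ is proportional to the ground state of $H$. Only one term survives, with $\epsilon_0=1$ and $c_0=\frac12$, and $\Phi(x)=e^{-x^2/4}/\sqrt{4\pi}$.

### 4.3. Tail of the front

Let $q=z/(z-1)$ and $b=(z-1)z^{-q}$. By (21), $M_\nu(x)\le Ce^{-b'x^q}$ for any $0<b'<b$. For large $x$, the function $\epsilon-b'(\epsilon x)^q$ decreases on $\epsilon\ge\epsilon_1$. The terms with $n\ge1$ in (22) are therefore bounded in total by

$$Ce^{\epsilon_1-b'(\epsilon_1x)^q}\sum_n|c_n|e^{-\epsilon_n}.$$

We choose $b'$ such that $b'\epsilon_1^q>b\epsilon_0^q$. This bound is then negligible compared with the term $n=0$, so

$$\Phi(x)\sim\frac{c_0}{\sqrt{2\pi(1-\nu)}}\Big(\frac{\epsilon_0|x|}z\Big)^{-\frac{z-2}{2z-2}}\exp\Big[-(z-1)\Big(\frac{\epsilon_0|x|}z\Big)^{\frac z{z-1}}\Big]. \tag{23}$$

The ratio of the two sides tends to one as $|x|\to\infty$.

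The constant $\epsilon_0$ has simple bounds. Let $\epsilon_*=\delta\,\alpha^{-\alpha/\delta}\beta^{-\beta/\delta}$. Then

$$e^{2\nu\,\Gamma'(1/2)/\Gamma(1/2)}\le\frac{\epsilon_0}{\epsilon_*}\le4^{-\nu}\,\Gamma(1+\alpha)^{\beta/\delta}\,\Gamma(1+\beta)^{\alpha/\delta}. \tag{24}$$

For the upper bound, minimise the energy $\Gamma(1+\alpha)\lambda^\alpha+\Gamma(1+\beta)(4\lambda)^{-\beta}$ of the trial state $e^{-r^2/2\lambda}$. For the lower bound, the weighted arithmetic–geometric mean inequality and Jensen's inequality give, in any normalised state,

$$\langle H\rangle\ge\epsilon_*\langle U^\alpha\rangle^{\beta/\delta}\langle L^\beta\rangle^{\alpha/\delta}\ge\epsilon_*e^{\nu\langle\ln U+\ln L\rangle}.$$

Beckner's logarithmic uncertainty principle [20] states that $\langle\ln U+\ln L\rangle\ge2\Gamma'(\frac12)/\Gamma(\frac12)$, which completes the bound. In particular, $\epsilon_0=\epsilon_*[1+O(1/z)]$ at strong disorder.

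### 4.4. Centre of the front

The duality allows us to evaluate the front at the origin without knowing the spectrum of $H$. Since $K(0;y,y')=y/(y+y')$, Eq. (19) gives

$$\frac{\Theta(0)}\alpha=\iint\Lambda(dy)\,\rho(dy')\,\frac y{y+y'}.$$

The dual model has the same $\Theta$, and its measures $\rho$ and $\Lambda$ are the images of the original ones under $y\to1/y$. Hence also

$$\frac{\Theta(0)}\beta=\iint\Lambda(dy)\,\rho(dy')\,\frac{y'}{y+y'}.$$

Adding the two equations gives $z\,\Theta(0)=\gamma$. Appendix C shows that $\Phi(0)=\Theta(0)/\Gamma(1-\nu)$, so

$$\Phi(0)=\frac{\nu\gamma}{\Gamma(1-\nu)}, \tag{25}$$

with $\gamma$ given explicitly by (16) and (17).

For the slope, we sum (12) over $0\le k<x\xi$ and use bounded convergence. This shows that $\Theta$ is continuously differentiable on $[0,\infty)$, with

$$-\Theta'(x)=\alpha\beta\iint\Lambda(dy)\,\Lambda(dy')\,K(x;y,y'). \tag{26}$$

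The same measure appears twice. At $x=0$ we may therefore symmetrise $y/(y+y')$ to $\frac12$, which gives $\Theta'(0^+)=-\alpha\beta\gamma^2/2$. Appendix D proves that $\Phi'(0^+)=\Theta'(0^+)/\Gamma(1-2\nu)$ for $z>2$.

JS measure distances in units of $1/\overline G_0(t)$, so their scaling function is $g(x)=\Phi(x/\Phi(0))/\Phi(0)$. In this normalisation $\gamma$ cancels, and

$$g'(0^+)=-\frac{(\alpha+\beta)^2}{2\alpha\beta}\,\frac{\Gamma(1-1/z)^2}{\Gamma(1-2/z)},\qquad z>2. \tag{27}$$

Every non-Gaussian front in this family therefore has a linear cusp.

### 4.5. Converse of the duality relation

Suppose that two models have the same function $g$. By (23), they have the same $z=1/\alpha+1/\beta$. If $z=2$, both have $\alpha=\beta=1$. If $z>2$, then (27) shows that they have the same value of $(\alpha+\beta)^2/\alpha\beta=z^2\alpha\beta$. The numbers $1/\alpha$ and $1/\beta$ thus have the same sum and product in the two models. Combining this with (22), we conclude:

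*Two models have the same diffusion front $g$ if and only if their unordered pairs of indices $\{\alpha,\beta\}$ are equal.*

## 5. Specific disorder distributions

### 5.1. Mixed trap-barrier models

In the mixed model of JS, the site and transition state energies are exponentially distributed, with means $\mu_{\rm T}$ and $\mu_{\rm B}$. Then $1/\alpha=\max(1,\mu_{\rm T})$, and

$$a_\xi\sim\begin{cases}\xi/(1-\mu_{\rm T}),&\mu_{\rm T}<1,\\ \xi\ln\xi,&\mu_{\rm T}=1,\\ [\Gamma(1-1/\mu_{\rm T})\,\xi]^{\mu_{\rm T}},&\mu_{\rm T}>1.\end{cases}$$

The same formulae with $\mu_{\rm B}$ give $\beta$ and $b_\xi$. Equation (22) establishes the scaling form observed by JS, and their exponent $z=\max(1,\mu_{\rm T})+\max(1,\mu_{\rm B})$. It includes the marginal cases.

Now fix the larger of $\mu_{\rm T}$ and $\mu_{\rm B}$, and vary the smaller. By Sec. 4.5, the front is exactly constant while the smaller parameter is at most 1. Above 1, every value gives a different front. The independence suggested by JS therefore holds only in the first range.

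JS simulated $\mu_{\rm B}=3$ with $\mu_{\rm T}=0$, $0.5$ and $3$. For these parameters, our formulae give:

| | $z$ | tail exponent $z/(z-1)$ | $-g'(0^+)$ |
|---|---|---|---|
| $\mu_{\rm T}\le1$ | 4 | $4/3$ | $\frac83\Gamma(\frac34)^2/\sqrt\pi\approx2.26$ |
| $\mu_{\rm T}=3$ | 6 | $6/5$ | $2\Gamma(\frac56)^2/\Gamma(\frac23)\approx1.88$ |

Both rows are close to the exponent 1 and slope 2 of the simple exponential $e^{-2|x|}$. This may explain why the fronts were hard to distinguish numerically.

Equation (25) also has a spectral consequence. We have $\overline G_0(t)=\int e^{-\lambda t}dN(\lambda)$, where $N$ is the integrated density of relaxation rates. Karamata's Tauberian theorem [16] then gives

$$N(\lambda)\sim\frac{\gamma\sin\pi\nu}{\pi\,\xi(1/\lambda)},\qquad\lambda\to0. \tag{28}$$

The same function $N$ counts the squared frequencies of a harmonic chain with masses $e^{E_i}$ and spring constants $e^{-E_{i+1/2}}$. The exponent in (28) agrees with that of Bernard and Texier [15]. Equations (16) and (17) supply the exact amplitude, including when both distributions are heavy-tailed.

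### 5.2. Comparison with earlier results for pure models

For pure traps with $\mu_{\rm T}=\mu>1$, we have $\alpha=1/\mu$ and $\beta=1$. Pure barriers have the same front. In this case

$$\mathcal M(-w)=\delta^{2w/\delta}\,\frac{\Gamma(1+w/\delta)\,\Gamma((1+w)/\delta)}{\Gamma(1+w)\,\Gamma(1/\delta)},$$

since this function solves (15) and, by Stirling's formula, the uniqueness argument of Appendix A applies to it. Hence $\Phi(0)=\delta^{2\nu-1}\Gamma(1+\nu)/\Gamma(1-\nu)^2$.

For these pure models, the return probability has long been known [1]. The Laplace-transformed barrier problem was also treated in [4–6], by methods that include replicas and transfer matrices. Those calculations are the closest precursors of Sec. 3.

For the tail, Bertin and Bouchaud [9] predicted the form $|x|^{(\alpha-1)/2}\exp(-{\rm const}\,|x|^{1+\alpha})$, using an approximation designed for $\alpha$ near 1. Černý [12] and Cabezas [13] proved upper and lower bounds with the exponent $1+\alpha$, without matching constants; see also [14]. Equation (23) proves the predicted form, including the power-law prefactor, and identifies both constants.

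The same approximation predicted a singularity $|x|^\alpha$ at the origin, and simulations at $\alpha=\frac12$ were reported to support it [9]. Equation (27) shows that this behaviour cannot persist as $x\to0$ in the scaling limit. The reason is already visible in (12), whose right side is bounded.

Burov and Barkai [11] expressed the front through a Brownian motion stopped at an operational time. They obtained its distribution analytically for $\alpha$ near 0 and 1, and by simulation otherwise. Monthus [10] obtained the front as $\mu\to\infty$, where its tail is exponential with unit rate. This is consistent with (24), which gives $\epsilon_0\to1$. At any finite $\mu$, however, the decay is faster than exponential, as JS inferred from their data.

Finally, (23) concerns large $x$ after the limit $t\to\infty$. Large displacements at fixed time are a different regime, studied in [21].

## 6. Outlook

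We have obtained the diffusion front of independent trap-barrier models from a fractional oscillator, for which the duality of JS is the Fourier transform. The ground state controls the tail. The height and slope at the origin follow from symmetry. These quantities identify the two disorder indices up to exchange.

We do not have closed forms for the $\epsilon_n$ and $c_n$ in general, although they are defined by an explicit problem that contains no disorder. The derivation also uses the independence of the energies, which the duality itself does not need. It would be interesting to treat correlated landscapes, and to compare the front produced by the JS renormalisation scheme with (23) and (27). Their question about higher dimensions remains open.

## Appendix A. Convergence of the admittances

Throughout the appendices, $C$ denotes constants that are independent of $\xi$, for $\xi$ large.

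### A.1. Moment bounds

Let $p<\alpha$. For $y\ge1$ we have $y^p\le2^{1-p}y(1+y)^{p-1}$. We write $(1+y)^{p-1}$ as a Gamma integral and use the first form of (13). This gives

$$\int_{y\ge1}y^p\,d\Lambda_\xi\le\frac{2^{1-p}}{\Gamma(1-p)}\int_0^\infty d\lambda\,\lambda^{-p-1}e^{-\lambda}\,\xi[1-\phi_{\rm T}(\lambda)].$$

For $\lambda\le1$, Potter's bound [16] gives $\xi[1-\phi_{\rm T}(\lambda)]\le C\lambda^{\alpha'}$ for any fixed $\alpha'<\alpha$. For $\lambda\ge1$, concavity and (2) give $\xi[1-\phi_{\rm T}(\lambda)]\le\lambda$. The integral is therefore bounded. The second form of (13) treats $y\le1$ in the same way, so

$$\int y^p\,d\Lambda_\xi\le C_p,\qquad-\beta<p<\alpha. \tag{A1}$$

In particular, $\Lambda_\xi$ is bounded and tight.

Next, $\int_Y^{Y+\min(m,Y)}dy/y\ge(\ln2)\min(1,m/Y)$. Together with (A1), this gives for $\varepsilon\le1$

$$\xi\,\mathbb E\big[\min(1,m/Y);\,Y<\varepsilon\big]\le\frac{\Lambda_\xi((0,2\varepsilon))}{\ln2}\le C\varepsilon^{\beta/2}. \tag{A2}$$

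The left side is at least $\xi[1-\phi_{\rm T}(1)]\,\mathbb P(Y<\varepsilon)=\mathbb P(Y<\varepsilon)$. In the same way, $\mathbb P(Z<\varepsilon)\le C\varepsilon^{\alpha/2}$. Since $Y\le1/Z$, the distributions $\rho_\xi$ are tight.

### A.2. Solution of the difference equation

Let $\mathcal M_0$ be the function defined by (16). Since $0\le\kappa_a\le1/(e^{\delta v}-1)$, the integral converges at large $v$ for $|{\rm Re}\,w|<\delta$. At small $v$, the bracket is $O(v)$. Hence $\mathcal M_0$ is analytic and has no zeros in this strip. For $0<{\rm Re}\,w<\delta$,

$$\ln\frac{\mathcal M_0(w)}{\mathcal M_0(w-\delta)}=\int_0^\infty\frac{dv}v\Big[\frac{e^{-(\delta-w)v}+e^{-(1+w-\beta)v}-e^{-wv}-e^{-(1+\beta-w)v}}{1-e^{-v}}+(\alpha-\beta)e^{-v}\Big].$$

Malmstén's formula states that

$$\ln\Gamma(a)=\int_0^\infty\frac{dv}v\Big[\frac{e^{-av}-e^{-v}}{1-e^{-v}}+(a-1)e^{-v}\Big],\qquad{\rm Re}\,a>0.$$

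It follows that

$$\frac{\mathcal M_0(w)}{\mathcal M_0(w-\delta)}=\frac{\Gamma(\delta-w)\,\Gamma(1+w-\beta)}{\Gamma(w)\,\Gamma(1+\beta-w)},$$

which is (15) with $w=p+\beta$.

For uniqueness we use a periodicity argument familiar from exponential functionals of Lévy processes [22]. The quotient $\mathcal M/\mathcal M_0$ extends to an entire function of period $\delta$. For $|\sigma|\le\delta/2$ we have $e^{|\sigma|v}\kappa_a(v)\le1/(\delta v)$, so

$$\ln\frac{\mathcal M_0(\sigma)}{|\mathcal M_0(\sigma+i\omega)|}=\int_0^\infty\frac{dv}v(1-\cos\omega v)\big[e^{\sigma v}\kappa_\alpha+e^{-\sigma v}\kappa_\beta\big]\le\frac{\pi|\omega|}\delta.$$

Also $|\mathcal M(\sigma+i\omega)|\le\mathcal M(\sigma)$. The quotient is thus $o(e^{2\pi|\omega|/\delta})$ as $|\omega|\to\infty$, so all its non-constant Fourier coefficients vanish. It equals one at $w=0$, and therefore $\mathcal M=\mathcal M_0$.

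### A.3. Limits of $A_\xi$ and $B_\xi$

For $p<1$ we have $m(m+Y)^{p-1}\le\int_Y^{Y+m}y^{p-1}dy$. Hence $A_\xi$ also obeys (A1), and is bounded and tight. The functions in (3) are concave, so their derivatives converge. Thus

$$\int ye^{-\lambda y}\,dA_\xi=-\xi\phi_{\rm T}'(\lambda)\,\mathbb Ee^{-\lambda Y}\to\alpha\lambda^{\alpha-1}\int e^{-\lambda y}\,d\rho.$$

Comparison with (14) gives $A_\xi\to\alpha\Lambda$. Replacing $(m,Y)$ by $(R,Z)$ gives $B_\xi\to\beta\Lambda$.

## Appendix B. The fractional oscillator

### B.1. Convergence of the kernel

The operator $\phi_{\rm B}(L)$ is one step of a planar random walk $\mathbf S_j$, whose increments have characteristic function $\phi_{\rm B}(|\mathbf q|^2/4)$. Let $\mathbf r$ be an independent vector with density $ye^{-yr^2}/\pi$, and write $\mathsf E$ for averages over these auxiliary variables. Then

$$K_k(y,y')=\mathsf E\Big[e^{-y'|\mathbf r+\mathbf S_k|^2}\prod_{j=1}^k\phi_{\rm T}(|\mathbf r+\mathbf S_j|^2)\Big]\in[0,1].$$

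Let $\mathbf X_\tau$ be the stable process with characteristic function $\exp[-\tau(|\mathbf q|^2/4)^\beta]$. By (3), $\mathbf S_{\lfloor\xi\rfloor}$ converges in distribution to $\mathbf X_1$. For walks with i.i.d. increments, this implies convergence of the paths $\mathbf S_{\lfloor\xi\tau\rfloor}$ in the Skorokhod topology [23, Theorem 16.14]. We may thus realise the paths so that they are locally uniformly bounded and converge at every continuity point of $\mathbf X$. Any fixed time $x$ is almost surely such a point.

By (3) and monotonicity, $\xi\ln\phi_{\rm T}(\lambda)\to-\lambda^\alpha$ uniformly on bounded intervals. Bounded convergence now gives

$$K_k(y,y')\to\mathsf E\exp\Big[-\int_0^x|\mathbf r+\mathbf X_\tau|^{2\alpha}d\tau-y'|\mathbf r+\mathbf X_x|^2\Big]. \tag{B1}$$

The argument allows $y$ and $y'$ to vary along convergent sequences, so the limit is locally uniform. By the Feynman–Kac formula for stable processes [24], it equals $y\langle y|e^{-xH}|y'\rangle$, where $H$ is defined as a sum of quadratic forms.

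### B.2. Spectral expansion

The functions $f$ and $h$ need not be square integrable, so (20) requires an argument. For $x>0$, the kernel of $e^{-xH}$ is symmetric and non-negative. It is at most the transition density of $\mathbf X_x$, which is bounded. For $V=r^{2\alpha}$, Jensen's inequality gives

$$e^{-\int_0^xV(\mathbf r+\mathbf X_\tau)d\tau}\le\frac1x\int_0^xe^{-xV(\mathbf r+\mathbf X_\tau)}d\tau.$$

Integrating over $\mathbf r$ shows that the double integral of the kernel is at most $\int e^{-xV}d^2r/\pi<\infty$.

It follows that $e^{-xH}$ is Hilbert–Schmidt, and that it maps both $L^1$ and $L^\infty$ into $L^2$. The spectrum is therefore discrete. Taking adjoints shows that each $u_n$ is bounded and integrable, so the $c_n$ are well defined. Expanding

$$\Theta(x)=\langle e^{-xH/2}h\,|\,e^{-xH/2}f\rangle$$

gives (20), and the Cauchy–Schwarz inequality gives absolute convergence.

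The stable transition density is strictly positive, so $e^{-xH}$ is positivity improving. By the Perron–Frobenius theorem [25, Theorem XIII.43], the ground state is simple and positive, and hence $c_0>0$. Finally, $\epsilon_0\ge\langle u_0|U^\alpha|u_0\rangle>0$.

## Appendix C. Inversion of the Laplace transform

Convergence of Laplace transforms controls only time averages. We therefore first prove equicontinuity in time, uniformly in $k$.

Let $\mathcal L$ be the backward generator in units of $t$. It is self-adjoint and non-positive on $\ell^2$ with weights $m_i$. Let $d_k$ be the indicator of site $k$ divided by $m_k$. Then $G_{0,k}(\tau t)=m_0(d_0,e^{\tau\mathcal L}d_k)$. By (8), applied with the origin at $k$,

$$(d_k,(1-\mathcal L)^{-1}d_k)\le1/Y_k.$$

The function $\lambda(1+\lambda)e^{-\lambda\tau}$ is bounded for $\lambda\ge0$ and $\tau\ge\frac12$. The spectral theorem and the Cauchy–Schwarz inequality therefore give

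$$|\partial_\tau G_{0,k}(\tau t)|\le\frac{Cm_0}{\sqrt{Y_0Y_k}},\qquad\tau\ge\tfrac12.$$

We also know that $0\le G_{0,k}\le1$, and that $m_0$ is independent of $Y_0$ and $Y_k$. With $\eta=C|\tau-1|\le1$, it follows that

$$\xi\,|\overline G_k(\tau t)-\overline G_k(t)|\le2\xi\,\mathbb E\min(1,\eta m/Y).$$

Split this average at $Y=\sqrt\eta$. For smaller $Y$, use (A2). For larger $Y$, use $\min(1,v)\le2(1-e^{-v})$ and (3). The result is

$$\limsup_{t\to\infty}\,\sup_k\,\xi\,|\overline G_k(\tau t)-\overline G_k(t)|\le C\big(\eta^{\beta/4}+\eta^{\alpha/2}\big). \tag{C1}$$

Now let $k/\xi(t)\to x<\infty$. Since $\xi(t)/\xi(t/s)\to s^\nu$, Eq. (19) gives, for every $s>0$,

$$\int_0^\infty d\tau\,e^{-s\tau}\,\xi(t)\,\overline G_k(\tau t)=\frac{\xi(t)}s\,\mathcal G_k(t/s)\to s^{\nu-1}\Theta(xs^\nu).$$

For $x>0$, this limit is the Laplace transform of $\tau^{-\nu}\Phi(x\tau^{-\nu})$, by (20) and (21). Termwise integration is allowed because $M_\nu\ge0$ and (20) converges absolutely. The series for $\Phi$ converges locally uniformly on $x>0$, because $M_\nu(x)\le Ce^{-x}$. For $x=0$, the same identification holds with $\Phi(0)=\Theta(0)/\Gamma(1-\nu)$.

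By the continuity theorem for Laplace transforms [26, Sec. XIII.1], the averages of $\xi\overline G_k(\tau t)$ over intervals $1\le\tau\le1+\varepsilon$ converge to those of $\tau^{-\nu}\Phi(x\tau^{-\nu})$. Letting $\varepsilon\to0$ and using (C1), we obtain $\xi\overline G_k(t)\to\Phi(x)$.

If $k/\xi\to\infty$, the same reasoning gives the limit zero, because $\mathcal G_k$ decreases with $k$ and $\Theta(x)\to0$ at large $x$. We thus have convergence along every sequence for which $k/\xi$ converges in the compact interval $[0,\infty]$. This implies that $\Phi$ is continuous there and that the convergence is uniform, which proves (22).

It remains to check that no probability escapes to infinity. Detailed balance and reflection symmetry give $\mathcal G_j=\mathbb E[m_j\psi_j]$. By (6) and (8), $\sum_{j>k}m_j\psi_j\le Y_k\psi_k\le1$. Hence, for $k/\xi\to x$,

$$\limsup_{t\to\infty}\sum_{j>k}\mathcal G_j\le\iint\rho(dy)\,\rho(dy')\,y'\langle y|e^{-xH}|y'\rangle.$$

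The integrand is at most one, and tends to zero as $x\to\infty$. Therefore $2\int_0^\infty\Theta\,dx=1$. Since $\Theta(x)=\int_0^\infty e^{-\tau}\tau^{-\nu}\Phi(x\tau^{-\nu})\,d\tau$, the front $\Phi$ is normalised.

## Appendix D. The slope in real time

Let $z>2$. By duality we may assume $\alpha<1$. Set $c=x^{1/\beta}$. The processes $\mathbf X_{x\tau}$ and $\sqrt c\,\mathbf X_\tau$ have the same distribution, so (B1) becomes

$$K(x;y,y')=\int\frac{d^2r}\pi\,cy\,e^{-cyr^2}\;\mathsf E\exp\Big[-c^\delta\!\int_0^1|\mathbf r+\mathbf X_\tau|^{2\alpha}d\tau-cy'|\mathbf r+\mathbf X_1|^2\Big].$$

This expression is analytic for $|\arg c|<\frac\pi2\min(1,1/\delta)$, where its modulus is at most $1/\cos(\arg c)$. By (26), $\Theta'$ is therefore analytic and bounded in every sector

$$|\arg x|<\theta_0,\qquad\theta_0<\tfrac\pi2\,\beta\min(1,1/\delta).$$

By the identity theorem, this continuation agrees with the one given by the series (20).

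The functions $x\mapsto\Theta'(\varepsilon x)$ are uniformly bounded in the sector. As $\varepsilon\to0$, they converge to $\Theta'(0^+)$ on the positive real axis. By Vitali's theorem, they do so throughout the sector.

Since $\alpha<1$, we have $\nu=\alpha\beta/\delta<\beta\min(1,1/\delta)$. We can thus choose the angle $\theta>\pi/2$ of the contour $\mathcal C$, and $\theta_0$, so that $\nu\theta<\theta_0$. On $\mathcal C$ we have ${\rm Re}\,s^\nu\ge\cos\nu\theta>0$. For $x>0$ we may therefore sum (22) under the contour integral and differentiate:

$$\Phi'(x)=\int_{\mathcal C}\frac{ds}{2\pi i}\,e^s\,s^{2\nu-1}\,\Theta'(xs^\nu).$$

Dominated convergence and Hankel's formula for $1/\Gamma$ give $\Phi'(0^+)=\Theta'(0^+)/\Gamma(1-2\nu)$.
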